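\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}_{1,2}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\allowdisplaybreaks

\title{Locally Lipschitz Path Dependent FBSDEs with Jumps:\\ the Optimal Growth Range and the Role of Additive Noise}
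\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider decoupled forward backward SDEs with jumps whose local Lipschitz constants grow with exponent $r$ in the forward path and with exponent $\ell$ in the control variables. For additive noise, Geiss, Labart, Richou and Steinicke proved existence, uniqueness and Malliavin differentiability when $r\ell\le 1/2$. We prove these properties for $r\ell<1$, and for $r\ell=1$ under an explicit condition on the horizon. Neither the exponent nor the constant in this condition can be improved. We also show that additivity of the noise cannot be dropped. With a bounded Lipschitz terminal condition and a uniformly elliptic Lipschitz volatility there may be no solution when $\ell>1$, and in the Markovian case when $\ell>2$. Both thresholds are exact. For convex generators and $r=0$ we prove solvability with multiplicative noise.

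The positive results rest on Lipschitz estimates for the value functional and use no exponential moments of the forward process. The counterexamples are cascades of travelling waves, sustained by a rapidly oscillating volatility.
\end{abstract}

\noindent\textit{Keywords:} L\'evy driven BSDEs, superquadratic growth, path dependence, multiplicative noise, Malliavin differentiability, non-existence

\section{Introduction}

The theory of nonlinear backward stochastic differential equations (BSDEs) with Lipschitz generators goes back to Pardoux and Peng \cite{PP}; for equations with jumps see Barles, Buckdahn and Pardoux \cite{BBP}. Quadratic growth in the control variable was treated by Kobylanski \cite{Kob} for bounded terminal conditions, by Briand and Hu \cite{BH} for unbounded ones, and in the presence of jumps by Fujii and Takahashi \cite{FT}, among others.

For superquadratic generators, Delbaen, Hu and Bao \cite{DHB} showed that existence and uniqueness both fail for general bounded terminal conditions. Positive results therefore need regular data. These may have a bounded Malliavin derivative \cite{CN,GS}, or be functions of a forward process $X$ \cite{Ri,MR}. In the latter case two exponents compete: the Lipschitz constants grow like $|x|^r$ in the forward variable and like $|z|^\ell$ in the control variable. For additive Brownian noise, Richou \cite{Ri} solved the Markovian equation for $r\ell<1$, and for $r\ell=1$ under a smallness condition. Briand and Richou \cite{BR} treated path dependent Brownian equations with $\ell=1$ and $r<1$, and remarked that their method extends to $r=1$ and to superquadratic growth.

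The work closest to ours is that of Geiss, Labart, Richou and Steinicke \cite{GLRS}, which covers jumps and path dependence together. Their main theorem has two restrictions, both discussed in their introduction. It needs $r\ell\le 1/2$, because jump processes lack Gaussian tails, and it needs additive noise. We remove the first restriction and show that the second cannot be removed. Our results compare with the literature as follows.

\begin{itemize}
\item Theorem \ref{main} gives all conclusions of the main theorem of \cite{GLRS} for $r\ell<1$, and for $r\ell=1$ if an explicit number $\Gamma_T$ is less than $1$. Uniqueness holds in a larger class. For $\ell=1$, for instance, the terminal condition $|X_T|^p$ is allowed for all $1\le p<2$ instead of $1\le p\le 3/2$.
\item Theorem \ref{sharp} shows that this range is exact, for Brownian as well as for Poisson noise. The critical condition in \cite{Ri}, where $X$ may be multidimensional, reads $\Gamma_T<2^{1-\ell}/e$. So in dimension one we also improve the Brownian Markovian result.
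\item Richou asks in \cite[Section 1]{Ri} whether a solution with bounded $Z$ always exists if $\sigma$ is bounded and state dependent and the data are Lipschitz in $x$. A positive answer for quadratic generators is given in \cite{BR}, and \cite{GLRS} reports the superquadratic case as open. By Theorem \ref{negative} the answer is negative: there may be no solution at all. The exact threshold is $\ell=1$ for path dependent equations and $\ell=2$ for Markovian ones.
\item By Theorem \ref{convex} the answer is positive, for every $\ell$, if the generator is convex and differentiable in the controls. Jumps and path dependent $\sigma$ and $\rho$ are allowed. For viscosity solutions of related convex Markovian equations see Da Lio and Ley \cite{DL}.
\end{itemize}

As in \cite{Ri,GLRS}, we truncate the equation, linearize it, and estimate $X$ under the resulting measure. The point is that $r\ell\le 1$ makes the new drift and jump intensity grow at most linearly in $X$, so polynomial moments suffice. The sharp constant comes from a barrier governed by a Riccati equation. For uniqueness we use a smooth substitute for the running maximum, of the type introduced by J.~Zhou \cite{Zh}. For Malliavin differentiability we resample a small fraction of the noise. The Gaussian form of this criterion is due to S.~Geiss with Ylinen \cite{GY} and with X.~Zhou (see \cite[Section 5.1]{GLRS}), and its Poisson form rests on Mehler's formula \cite{LP}. Our Markovian counterexample is related to interior gradient blow-up for parabolic equations, see Angenent and Fila \cite{AF}.

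Section \ref{sec:setting} fixes the notation and Section \ref{sec:main} states the results. Sections \ref{sec:forward} and \ref{sec:bounds} contain the estimates for the forward process and for the truncated BSDE. The results for additive noise are proved in Section \ref{sec:proof}, and those for multiplicative noise in Section \ref{sec:mult}.

\section{Setting and notation}\label{sec:setting}

Fix $T>0$. Let $W$ be a real Brownian motion and $\nN$ an independent Poisson random measure on $[0,T]\times\R_0$, $\R_0=\R\setminus\{0\}$, with intensity $dt\,\nu(dv)$. Here $\nu$ is a L\'evy measure, and $\tilde\nN$ denotes the compensated measure. Either noise may be absent. The filtration $(\fF_t)$ is the augmented natural one, and $\E_t=\E[\,\cdot\,|\fF_t]$. We put $\kappa(v)=1\wedge|v|$.

\begin{itemize}
\item The space $D[0,T]$ of c\`adl\`ag paths carries the $\sigma$-algebra generated by the coordinates and the supremum norm $|\cdot|_\infty$. We write $\bx^t=\bx_{\cdot\wedge t}$, and $\bx^{t-}$ for this path without its jump at $t$. For a functional $G$, $\Lip G$ is its Lipschitz constant and $\Lip_RG$ its Lipschitz constant on $\{|\bx|_\infty\le R\}$.
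\item $\mathcal S^2$ consists of the adapted c\`adl\`ag processes with $\E|Y|_\infty^2<\infty$. The spaces $L^2(W)$ and $L^2(\tilde\nN)$ consist of the predictable integrands which are square integrable for $\PP\otimes dt$ and $\PP\otimes dt\otimes\nu$. Inequalities for such integrands are meant almost everywhere.
\item Let $\xi=\sum_{k\ge0}\xi_k$ be It\^o's chaos expansion \cite{Ito} of $\xi\in L^2(\fF_T)$ with respect to $\mathcal M(dt,dx)=dW_t\,\delta_0(dx)+\tilde\nN(dt,dx)$. Then $\xi\in\DD$ means $\sum_k k\,\E\xi_k^2<\infty$, and this sum is the squared norm of the Malliavin derivative $(D_{t,x}\xi)$. For $x\ne0$, $D_{t,x}\xi$ is the change of $\xi$ when an atom at $(t,x)$ is added to $\nN$; see \cite[Section 5]{GLRS}.
\item $\pi_a$ is the projection of $\R$ onto $[-a,a]$. Constants $C$ may change from line to line.
\end{itemize}

\section{The main results}\label{sec:main}

We study the system
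\begin{align}
X_t&=x+\int_0^tb(s,X^s)ds+\int_0^t\sigma(s,X^s)dW_s+\int_{]0,t]\times\R_0}\rho(s,X^{s-},v)\tilde\nN(ds,dv),\label{sde}\\
Y_t&=g(X)+\int_t^Tf(s,X^s,Y_s,Z_s,H_s)ds-\int_t^TZ_sdW_s-\int_{]t,T]\times\R_0}U_s(v)\tilde\nN(ds,dv),\label{bsde}
\end{align}
where $H_s=\int_{\R_0}h(s,U_s(v))\kappa(v)\nu(dv)$. All coefficients are real valued and jointly measurable.

\begin{assumption}[for $X$]\label{AX}
There are $K_b,L_b,K_\sigma,L_X\ge0$ and $0\le\kappa_\rho\in L^2(\nu)\cap L^\infty(\nu)$ such that
\begin{enumerate}[(1)]
\item $|b(t,0)|\le K_b$ and $\Lip b(t,\cdot)\le L_b$,
\item $|\sigma|\le K_\sigma$ and $\Lip\sigma(t,\cdot)\le L_XK_\sigma$,
\item $|\rho(t,\bx,v)|\le\kappa_\rho(v)$ and $\Lip\rho(t,\cdot,v)\le L_X\kappa_\rho(v)$.
\end{enumerate}
The noise is called \emph{additive} if $L_X=0$. We put $\kappa_*=1+\|\kappa_\rho\|_{L^\infty(\nu)}$.
\end{assumption}

\begin{assumption}[for $(Y,Z,U)$]\label{AY}
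We have $f(\cdot,0,0,0,0)\in L^1([0,T])$ and $h(\cdot,0)=0$. There are $\ell>0$ and $r,c,\alpha,\beta,\gamma,\gamma_1,\gamma_2,L_y,m_1,m_2\ge0$, with $m_1+m_1m_2+m_2\le\ell$, such that for all values of the remaining variables:
\begin{enumerate}[(i)]
\item $\Lip_Rg\le c+\alpha R^r$ and $\Lip_Rf(s,\cdot,y,z,u)\le c+\beta R^r$ for all $R>0$;
\item $f$ is $L_y$-Lipschitz in $y$;
\item $f$ is locally Lipschitz in $z$ and in $u$, $h$ is locally Lipschitz in $u$, and almost everywhere
\[|\partial_zf|\le c+\gamma|z|^\ell,\qquad|\partial_uf|\le c+\gamma_1|u|^{m_1},\qquad|\partial_uh|\le c+\gamma_2|u|^{m_2};\]
\item $\partial_uf(s,\bx,y,z,u)\,\partial_uh(s,u')\ge-1$ for almost all $(u,u')$.
\end{enumerate}
\end{assumption}

\begin{definition}
A \emph{solution} is a triple in $\mathcal S^2\times L^2(W)\times L^2(\tilde\nN)$ for which the integrals in \eqref{bsde} exist and \eqref{bsde} holds. It is \emph{tame} if $|Y_t|\le C(1+|X^t|_\infty^{1+1/\ell})$ for some $C$ and, for every $R$, the process $|Z_t|+\|U_t\|_{L^2(\nu)}+\|U_t\|_{L^\infty(\nu)}$ is essentially bounded on $\{(\omega,t):|X^t|_\infty\le R\}$.
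\end{definition}

For $p\ge0$ put
\[J(p)=\int\big(c+\gamma_2(p\kappa_\rho)^{m_2}\big)\kappa_\rho\kappa\,d\nu,\qquad
\Theta(p)=K_\sigma\big(c+\gamma(K_\sigma p)^\ell\big)+\big(c+\gamma_1(pJ(p))^{m_1}\big)J(p).\]
The limit $\gamma_*=\lim_{p\to\infty}p^{-\ell}\Theta(p)$ is finite. It equals $\gamma K_\sigma^{\ell+1}$ if $\nu=0$ or $m_1+m_1m_2+m_2<\ell$. Our growth condition is
\begin{equation}\label{range}
r\ell<1,\qquad\text{or}\qquad r\ell=1\ \text{ and }\ \Gamma_T:=T\gamma_*(\alpha+T\beta)^\ell e^{((\ell+1)L_b+\ell L_y)T}<1 .
\end{equation}

\begin{thm}\label{main}
Let Assumptions \ref{AX} and \ref{AY} and condition \eqref{range} hold, and let the noise be additive. Then \eqref{bsde} has exactly one tame solution. It satisfies
\begin{equation}\label{bounds}
|Y_t|\le C(1+|X^t|_\infty^{1+r}),\quad|Z_t|\le CK_\sigma(1+|X^t|_\infty^r),\quad|U_t(v)|\le C\kappa_\rho(v)(1+|X^t|_\infty^r).
\end{equation}
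Moreover $Y,Z\in L^2([0,T];\DD)$ and $U\in L^2([0,T]\times\R_0;\DD)$. For $t\le u\le T$,
\begin{align}
D_{t,x}Y_u={}&D_{t,x}g(X)+D_{t,x}\int_u^Tf(s,X^s,Y_s,Z_s,H_s)ds\notag\\
&-\int_u^TD_{t,x}Z_sdW_s-\int_{]u,T]\times\R_0}D_{t,x}U_s(v)\tilde\nN(ds,dv),\label{Deq}
\end{align}
and for $x\ne0$ we have, almost everywhere,
\begin{equation}\label{Dbounds}
|D_{s,x}Z_t|\le C(1+|X^t|_\infty^r),\qquad|D_{s,x}U_t(v)|\le C\kappa_\rho(v)(1+|X^t|_\infty^r).
\end{equation}
\end{thm}

Condition \eqref{range} is optimal for each of the two types of noise.

\begin{thm}\label{sharp}
Let $\ell,r,\alpha,\gamma>0$ and $g(\bx)=\bx_T+\frac{\alpha}{1+r}(\bx_T)_+^{1+r}$. Consider either
\begin{enumerate}[(a)]
\item $\nu=0$, $X=W$ and $f=\frac{\gamma}{\ell+1}z_+^{\ell+1}$, or
\item $\nu=\delta_1$, $X_t=\tilde\nN(]0,t]\times\{1\})$, $h(s,u)=u$ and $f=\frac{\gamma}{\ell+1}u_+^{\ell+1}$.
\end{enumerate}
Then Assumptions \ref{AX} and \ref{AY} hold with $\Gamma_T=T\gamma\alpha^\ell$. If \eqref{range} fails, then \eqref{bsde} has no solution, tame or not.
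\end{thm}

We turn to multiplicative noise. Call the data \emph{elementary of order $\ell$} if Assumptions \ref{AX} and \ref{AY} hold with $r=0$ and
\[\nu=0,\quad x=0,\quad b=0,\quad\tfrac12\le\sigma\le\tfrac32,\quad0\le g\le1,\quad f=f(t,z),\quad f(t,0)=0 .\]
Call them \emph{Markovian} if $\sigma(t,\bx^t)$ depends only on $(t,\bx_t)$ and $g(\bx)$ only on $\bx_T$.

\begin{thm}\label{negative}
Fix $T>0$.
\begin{enumerate}[(a)]
\item Equation \eqref{bsde} has a solution for all elementary data of order $\ell$ if and only if $\ell\le1$.
\item It has a solution for all Markovian elementary data of order $\ell$ if and only if $\ell\le2$. For $\ell\le2$ there is a solution with bounded $Z$. For $\ell>2$ there is a counterexample in which $\sigma$ and $f$ are jointly continuous.
\end{enumerate}
\end{thm}

For $\bu\in\mathcal U:=L^2(\nu)\cap L^\infty(\nu)$ we write $F(s,\bx,y,z,\bu)=f\big(s,\bx^s,y,z,\int h(s,\bu)\kappa\,d\nu\big)$.

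\begin{thm}\label{convex}
Let Assumptions \ref{AX} and \ref{AY} hold with $r=0$ and arbitrary $\ell$ and $L_X$. Let $f$ be $C^1$ in $(z,u)$ and $h$ be $C^1$ in $u$. Suppose that $F(s,\bx,y,\cdot,\cdot)$ is convex on $\R\times\mathcal U$ for all $(s,\bx,y)$, or concave for all $(s,\bx,y)$. Then \eqref{bsde} has exactly one tame solution, and it satisfies \eqref{bounds} with $r=0$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The assumptions of \cite{GLRS} imply ours, with additive noise, $\ell\ge1$ and $r\ell\le1/2$. Uniqueness is proved there among solutions satisfying \eqref{bounds}, and these are tame.
\item For $\ell>1$ uniqueness needs some restriction on $Z$. By \cite[Section 3.2]{DHB}, the Brownian equation with $g=0$ and $f=-|z|^{\ell+1}$ has infinitely many solutions with bounded $Y$.
\item Multiplicative noise with a convex generator and $r>0$ is not treated here.
\end{enumerate}
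\end{rem}

\section{Linearization and moments of the forward process}\label{sec:forward}

Assumptions \ref{AX} and \ref{AY} are in force from now on. For $p\ge0$ let
\[\kK_p=\{(z,\bu):|z|\le pK_\sigma,\ |\bu|\le p\kappa_\rho\}.\]
Changing one argument at a time, we obtain for $\bu,\bu'\in\mathcal U$
\begin{equation}\label{lin}
F(s,\bx,y,z,\bu)-F(s,\bx,y',z',\bu')=a(y-y')+\theta(z-z')+\int\psi\,(\bu-\bu')\,d\nu .
\end{equation}
Here $a$ and $\theta$ are difference quotients of $f$, with $0/0=0$. The function $\psi(v)$ is the product of $\kappa(v)$, a difference quotient of $f$ in $u$, and the difference quotient of $h(s,\cdot)$ between $\bu(v)$ and $\bu'(v)$. Thus $|a|\le L_y$, and $\psi\ge-1$ by Assumption \ref{AY}(iv). Both $\theta$ and $\psi/\kappa$ stay bounded as long as $z,z'$ and the $L^2$ and $L^\infty$ norms of $\bu,\bu'$ do. On $\kK_p$ we have $|\int h(s,\bu)\kappa\,d\nu|\le pJ(p)$. So if $(z,\bu),(z',\bu')\in\kK_p$, then
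\begin{equation}\label{Xi}
\Xi:=K_\sigma|\theta|+\int|\psi|\kappa_\rho\,d\nu\le\Theta(p),\qquad|\theta|+\|\psi\|_{L^2(\nu)}\le C(1+p^\ell).
\end{equation}

Call a predictable pair $(\theta,\psi)$ on $]t,T]$ \emph{admissible} if $\psi\ge-1$ and $\theta$ and $\psi/\kappa$ are bounded. The stochastic exponential of $\int\theta\,dW+\int\psi\,d\tilde\nN$, started at $t$, is then a non-negative square integrable martingale. It defines a probability $\QQ\ll\PP$ which equals $\PP$ on $\fF_t$. Under $\QQ$, $W-\int\theta\,ds$ is a Brownian motion and $\nN$ has compensator $(1+\psi)\,ds\,d\nu$.

We will repeatedly use the following standard consequence, see \cite[Section 3]{QS}. Let $\tau\in[t,T]$ be a stopping time. Let $(Y,Z,U)\in\mathcal S^2\times L^2(W)\times L^2(\tilde\nN)$ satisfy, on $]t,\tau]$,
\[dY=-\phi\,ds+Z\,dW+\int U\,d\tilde\nN,\qquad\phi\le aY+\theta Z+\int\psi U\,d\nu+\zeta,\]
where $a$ is bounded and $\int|\zeta|ds\in L^2$. Then
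\begin{equation}\label{rep}
Y_t\le\E_t^\QQ\Big[e^{\int_t^\tau a}\,Y_\tau+\int_t^\tau e^{\int_t^sa}\,\zeta_s\,ds\Big].
\end{equation}
Indeed, the density is square integrable, so the stochastic integrals compensated under $\QQ$ are true $\QQ$-martingales.

Let $X^{t,\bx}$ be the process which equals $\bx$ on $[0,t]$ and follows the dynamics \eqref{sde} afterwards. Its supremum has moments of all orders, under $\PP$ and hence under $\QQ$.

\begin{lem}\label{moments}
Let $k\ge2$ and $\eps>0$. There is a $C$ such that, for all $t$, $\bx$ and admissible $(\theta,\psi)$, the function $m(s)=\|\,|(X^{t,\bx})^s|_\infty\|_{L^k(\QQ)}$ satisfies
\[m(s)\le|\bx^t|_\infty+C+\int_t^s\big(L_b\,m(u)+(1+\eps)\|\Xi_u\|_{L^k(\QQ)}\big)du,\qquad t\le s\le T.\]
In particular, if $\Xi_s\le C'(1+|(X^{t,\bx})^s|_\infty)$, then $m(T)\le C''(1+|\bx^t|_\infty)$, where $C''$ depends on $(\theta,\psi)$ only through $C'$.
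\end{lem}

\begin{proof}
For $s\ge t$ we have $X^{t,\bx}_s=\bx_t+\int_t^s(b+\mu)du+M_s$, where $\mu=\sigma\theta+\int\rho\psi\,d\nu$ and $M$ is a $\QQ$-martingale with $M_t=0$. Here $|\mu|\le\Xi$, $|\Delta M|\le\kappa_*$ and $\langle M\rangle_s\le C\int_t^s(1+\Xi_u)du$. With norms taken in $L^k(\QQ)$, the Burkholder--Rosenthal inequality gives
\[\big\|\sup_{u\le s}|M_u|\big\|\le C_k\big(\|\langle M\rangle_s\|^{1/2}+\kappa_*\big)\le C+\eps\int_t^s\|\Xi_u\|du .\]
The first claim follows from Minkowski's inequality, and the second from Gronwall's lemma.
\end{proof}

\section{Bounds for the truncated BSDE}\label{sec:bounds}

\subsection{The value functional of a Lipschitz BSDE}

In this subsection $g$ is Lipschitz, and $F$ is any non-anticipative generator which is Lipschitz in $(\bx,y,z,\bu)\in D[0,T]\times\R^2\times L^2(\nu)$, uniformly in $s$, with $F(\cdot,0,0,0,0)\in L^1$. The BSDE along $X=X^{t,\bx}$ has a unique solution $(Y,Z,U)$ on $[t,T]$, see \cite{BBP}. The value $V(t,\bx):=Y_t$ is deterministic, and the usual $L^2$ estimates give $\sup_t\Lip V(t,\cdot)<\infty$. Moreover $V(s,\cdot)$ is measurable and
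\begin{equation}\label{flow}
Y_s=V(s,X^s)\quad\text{a.s.,}\qquad t\le s\le T.
\end{equation}
This flow property does not need separability of the supremum norm. The Picard iterates of both equations, started at $(s,\bx')$, can be chosen jointly measurable in $(\bx',\omega)$, and so can their limits \cite{SY}. They involve only the noise after time $s$. By independence we may substitute $X^s$ for $\bx'$ in the stochastic integrals, and uniqueness gives \eqref{flow}.

\begin{lem}\label{ZU}
Suppose that $\Lip_RV(s,\cdot)\le\Psi(s,R)$ for $s\in[t,T]$ and $R>0$, where $\Psi$ is non-increasing in $s$ and continuous in $R$. Then $(Z_s,U_s)\in\kK_{p_s}$ almost everywhere on $[t,T]$, with $p_s=\Psi(s,|X^s|_\infty+\kappa_*)$.
\end{lem}

\begin{proof}
We may assume that $\Psi$ is bounded. Fix $s$ and $\eps>0$. Let $\bar X$ equal $X$ on $[0,s]$, be constant after $s+\eps$, and satisfy in between
\[d\bar X_u=\sigma(u,X^s)dW_u+\int\rho(u,X^s,v)\tilde\nN(du,dv).\]
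Since $\E|X^{s+\eps}-X^s|_\infty^2\le C\eps$, we have $\E|X^{s+\eps}-\bar X|^2_\infty\le C\eps^2$. By \eqref{flow}, $\bar Y=V(s+\eps,\bar X)$ satisfies $\|Y_{s+\eps}-\bar Y\|_{L^2}\le C\eps$.

Let $\Delta_0=W_{s+\eps}-W_s$ and $\Delta_E=\tilde\nN(]s,s+\eps]\times E)$, where $\nu(E)<\infty$. Multiply the BSDE on $[s,s+\eps]$ by these variables and apply $\E_s$. The deterministic term $F(\cdot,0,0,0,0)$ contributes nothing. By the Cauchy--Schwarz inequality the rest of the generator contributes $o(\eps)$ in $L^1$. Lebesgue's differentiation theorem thus gives, for almost every $s$,
\begin{equation}\label{cov}
\eps^{-1}\E_s[\bar Y\Delta_0]\to Z_s,\qquad\eps^{-1}\E_s[\bar Y\Delta_E]\to\int_EU_s\,d\nu\qquad\text{in }L^1\text{ as }\eps\to0.
\end{equation}
On the other hand, the Cameron--Martin formula and the Mecke formula \cite[Theorem 4.1]{LP} give
\begin{align*}
\E_s[\bar Y\Delta_0]&=\lim_{\eta\to0}\frac1\eta\,\E_s\Big[V\Big(s+\eps,\bar X+\eta\int_0^\cdot\one_{]s,s+\eps]}(u)\sigma(u,X^s)du\Big)-\bar Y\Big],\\
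\E_s[\bar Y\Delta_E]&=\int_s^{s+\eps}\!\!\int_E\E_s\big[V\big(s+\eps,\bar X+\rho(u,X^s,v)\one_{[u,T]}\big)-\bar Y\big]\nu(dv)du .
\end{align*}
These are bounded in modulus by $\eps K_\sigma\bar p$ and $\eps\bar p\int_E\kappa_\rho\,d\nu$, where $\bar p=\E_s\Psi(s,|\bar X|_\infty+\kappa_*)$. Since $\bar p\to p_s$ in $L^1$, the claim follows from \eqref{cov} when $E$ runs through a countable generating ring.
\end{proof}

\subsection{Bounds independent of the truncation}

We return to the data of Theorem \ref{main} and put
\[g_n(\bx)=g(\pi_n\circ\bx),\qquad F_n(s,\bx,y,z,\bu)=F(s,\pi_n\circ\bx,y,\pi_{nK_\sigma}z,\pi_{n\kappa_\rho}\bu).\]
These data are Lipschitz; let $V_n$ be their value functional. They satisfy Assumption \ref{AY}(i) with the same constants. The difference quotients of a projection lie in $[0,1]$. Hence \eqref{lin} and \eqref{Xi} hold for $F_n$, and the resulting $(\theta,\psi)$ is always admissible.

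\begin{prop}\label{uniform}
Under the hypotheses of Theorem \ref{main} there is a $C$, independent of $n$ and $t$, such that
\[\Lip_RV_n(t,\cdot)\le C(1+R^r),\qquad|V_n(t,\bx)|\le C(1+|\bx|_\infty^{1+r}).\]
\end{prop}

\begin{proof}
No constant $C$ in this proof depends on $n$. Put
\[\Lambda(R)=e^{(L_b+L_y)T}\big(c(1+T)+(\alpha+T\beta)R^r\big).\]
Let $|\bx|_\infty,|\bx'|_\infty\le R$ and $\delta=|\bx-\bx'|_\infty\le1$. Write $X=X^{t,\bx}$ and $X'=X^{t,\bx'}$. As the noise is additive, $|X-X'|_\infty\le e^{L_bT}\delta$. Linearize the difference of the two BSDEs. By \eqref{rep} and Jensen's inequality,
\begin{equation}\label{first}
|V_n(t,\bx)-V_n(t,\bx')|\le\delta\,\E^\QQ\Lambda(|X|_\infty+e^{L_bT})\le\delta\,\Lambda(m(T)+e^{L_bT}),
\end{equation}
where $m$ is the function of Lemma \ref{moments} with $k=2\vee r$. Subdividing segments shows that the restriction $\delta\le1$ is harmless. If $\Lambda$ is constant, the Lipschitz bound follows. So assume $\Lambda(\infty)=\infty$.

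The limit of $\Theta(\Lambda(R))/R$ at infinity is $0$ if $r\ell<1$, and $\Gamma_Te^{-L_bT}/T$ if $r\ell=1$. By \eqref{range} we can choose $\eps,\lambda>0$ with
\[(1+\eps)\Theta(\Lambda(R))\le\lambda R+C\quad\text{for all }R\ge0,\qquad\lambda Te^{L_bT}<1 .\]
The function
\[A(t)=e^{L_b(T-t)}\Big(1-\lambda\int_0^{T-t}e^{L_bs}ds\Big)^{-1}\]
is bounded and decreasing, and $A(t)=\exp\int_t^T(L_b+\lambda A(s))ds$. Let $B(t)$ be the least $B\ge0$ such that
\[\Lip_RV_n(s,\cdot)\le\Lambda(A(s)R+B)\qquad\text{for all }s\in[t,T],\ R>0 .\]
The function $B$ is non-increasing. It is bounded, for now by a constant depending on $n$.

Apply Lemma \ref{ZU} to both solutions, with $\Psi(s,R)=\Lambda(A(s)R+B(s))$. Together with \eqref{Xi} it gives
\[(1+\eps)\Xi_s\le\lambda A(s)|X^s|_\infty+\lambda B(s)+C .\]
Lemma \ref{moments} and Gronwall's lemma now yield
\[m(T)\le A(t)\Big(R+C+\lambda\int_t^TB(s)ds\Big).\]
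Inserting this into \eqref{first}, we find $\Lip_RV_n(t,\cdot)\le\Lambda\big(A(t)R+C+C\int_t^TB\big)$ for all $t$ and $R$. By minimality $B(t)\le C+C\int_t^TB(s)ds$. Hence $B\le C$, which proves the Lipschitz bound.

It remains to bound $V_n(t,0)$. Linearize $F_n$ between the solution along $X=X^{t,0}$ and $(y,z,\bu)=0$. By Lemma \ref{ZU} and $r\ell\le1$ we have $\Xi_s\le C(1+|X^s|_\infty)$. So \eqref{rep} and Lemma \ref{moments} give $|V_n(t,0)|\le C(1+\E^\QQ|X|_\infty^{1+r})\le C$.
\end{proof}

\section{Uniqueness and proofs for additive noise}\label{sec:proof}

Given a starting time $t$, we write $\tau_R=\inf\{s\ge t:|X^s|_\infty\ge R\}\wedge T$. The following uniqueness result holds for multiplicative noise too.

\begin{prop}\label{unique}
A solution which satisfies \eqref{bounds} with $r\ell\le1$ is the only tame solution.
\end{prop}

\begin{proof}
Such a solution $(Y,Z,U)$ is tame. Put $q=1+1/\ell$, $S_s=|X^s|_\infty$ and
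\[\upsilon(x,S)=\big(1+x^4+(S^2-x^2)_+^2\big)^{(q+1)/4},\qquad\Upsilon_s=\upsilon(X_s,S_s).\]
For $|x|\le S+\kappa_*$ the function $\upsilon$ is comparable to $(1+S)^{q+1}$. On this set $|\partial_x\upsilon|\le C(1+S)^q$, and $\partial_x\upsilon$ is Lipschitz in $x$ with constant $C(1+S)^{q-1}$. On $\{|x|\le S\}$ the positive part may be omitted, so It\^o's formula applies to $\Upsilon$. The continuous part of $dS$ is carried by $\{|X|=S\}$, where $\partial_S\upsilon=0$. For the jumps we use $\upsilon(x,S\vee|x|)=\upsilon(x,S)$. It follows that
\[d\Upsilon=\mu\,ds+Z^\Upsilon dW+\int U^\Upsilon d\tilde\nN,\qquad|\mu|\le C\Upsilon,\qquad(Z^\Upsilon,U^\Upsilon)\in\kK_{C(1+S)^q}.\]

Let $(Y',Z',U')$ be a tame solution, and fix $K$ with $|Y-Y'|\le K\Upsilon/(1+S)$. For $R,k\ge1$ and $T-1/k\le t\le s\le T$ put
\[\Phi_s=\frac KR\,e^{k(T-s)}\Upsilon_s .\]
Before $\tau_R$ we have $(1+S)/R\le2$. So the pairs $(Z,U)$ and $(Z\pm Z^\Phi,U\pm U^\Phi)$ belong to $\kK_p$ with $p=C_K(1+S)^{1/\ell}$. Here and below $C_K$ does not depend on $k$ or $R$. As $\Theta(p)\le C_K(1+S)$, \eqref{lin} and \eqref{Xi} give
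\[|F(s,X,Y\pm\Phi,Z\pm Z^\Phi,U\pm U^\Phi)-F(s,X,Y,Z,U)|\le L_y\Phi+\Theta(p)\frac{C\Phi}{1+S}\le C_K\Phi .\]
The drift of $\Phi$ is at most $(C-k)\Phi$. Fix $k\ge C+C_K$. On $]t,\tau_R]$ the process $Y'-Y-\Phi$ then has drift $-\phi$ with
\[\phi\le F(s,X,Y',Z',U')-F(s,X,Y+\Phi,Z+Z^\Phi,U+U^\Phi).\]
By tameness, the linearization of the right-hand side is admissible on $]t,\tau_R]$. At time $\tau_R$, either $S\ge R$ and $\Phi\ge|Y-Y'|$, or $\tau_R=T$ and $Y=Y'$. Hence \eqref{rep} gives $Y'_t\le Y_t+\Phi_t$. In the same way $Y'_t\ge Y_t-\Phi_t$.

Letting $R\to\infty$ shows that $Y=Y'$ on $[(T-1/k)_+,T]$. We repeat the argument on the preceding intervals of length $1/k$. Once $Y=Y'$, the martingale parts agree as well.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Existence and uniqueness.} Let $(Y^n,Z^n,U^n)$ solve the truncated BSDE along $X=X^{t,\bx}$. By Proposition \ref{uniform}, Lemma \ref{ZU} and \eqref{flow}, it satisfies \eqref{bounds} with a constant independent of $n,t,\bx$. By right continuity the bound on $Y^n$ holds at all times simultaneously.

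Fix $R$. There is an $n(R)\ge R$ such that, for $n,n'\ge n(R)$, neither truncation is active before $\tau_R$. Linearize $Y^n-Y^{n'}$ on $]t,\tau_R]$ and put $(\theta,\psi)=0$ afterwards. Then $\Xi_s\le C(1+|X^s|_\infty)$. On $\{|X|_\infty<R\}$ we have $\tau_R=T$ and $Y^n_T=Y^{n'}_T$. So \eqref{rep} and Lemma \ref{moments} give
\[|V_n(t,\bx)-V_{n'}(t,\bx)|\le C\,\E^\QQ\big[(1+|X|_\infty)^{1+r}\one_{|X|_\infty\ge R}\big]\le\frac CR(1+|\bx|_\infty)^{2+r}.\]
Thus $V_n$ converges to a functional $V$ which satisfies the bounds of Proposition \ref{uniform}.

Now let $X$ be the solution of \eqref{sde}. By the last estimate and \eqref{flow}, $(Y^n)$ is a Cauchy sequence in $\mathcal S^2$. The generator processes $\phi^n_s=F_n(s,X,Y^n_s,Z^n_s,U^n_s)$ are bounded by $|f(s,0,0,0,0)|$ plus a fixed polynomial in $|X|_\infty$. It\^o's formula gives
\[\E\int_0^T\!\big(|Z^n-Z^{n'}|^2+\|U^n-U^{n'}\|_{L^2(\nu)}^2\big)ds\le\E|Y^n_T-Y^{n'}_T|^2+2\E\int_0^T\!|Y^n-Y^{n'}||\phi^n-\phi^{n'}|ds,\]
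and the right-hand side tends to $0$. The limit $(Y,Z,U)$ satisfies \eqref{bounds} and $Y_t=V(t,X^t)$. By \eqref{lin}, \eqref{Xi} and dominated convergence it solves \eqref{bsde}. Uniqueness is Proposition \ref{unique}.

\medskip
\emph{Malliavin differentiability.} Let $0<\eps\le1/2$. Take Brownian motions $W^0,W^1,W^2$ and Poisson measures $\nN^0,\nN^1,\nN^2$ with L\'evy measures $(1-\eps)\nu,\eps\nu,\eps\nu$, all independent. For $i=1,2$ the pair
\[W^{(i)}=\sqrt{1-\eps}\,W^0+\sqrt\eps\,W^i,\qquad\nN^{(i)}=\nN^0+\nN^i\]
is a copy of $(W,\nN)$. Let $\xi^{(i)}$ be the corresponding copy of a random variable $\xi$. The pairs $(\mathcal M^{(1)}(E),\mathcal M^{(2)}(E))$ are centred, have correlation $1-\eps$, and are independent for disjoint sets $E$. Hence $\E\xi_j^{(1)}\xi_k^{(2)}=\one_{j=k}(1-\eps)^k\E\xi_k^2$, first for simple kernels and then by density. Therefore
\begin{equation}\label{criterion}
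\frac1{2\eps}\E|\xi^{(1)}-\xi^{(2)}|^2=\sum_k\frac{1-(1-\eps)^k}{\eps}\,\E\xi_k^2\ \uparrow\ \sum_kk\,\E\xi_k^2\qquad\text{as }\eps\downarrow0 .
\end{equation}

The martingale part of $X^{(i)}$ splits as $M^0+M^i$, where $M^0,M^1,M^2$ are independent. For $k\ge2$, Kunita's inequality gives $\E|M^0|^k_\infty\le C_k$ and $\E|M^i|_\infty^k\le C_k\eps$ for $i=1,2$. Put $\delta=|X^{(1)}-X^{(2)}|_\infty$ and $G=1+|X^{(1)}|_\infty+|X^{(2)}|_\infty$. By Gronwall's lemma, $\delta\le C(|M^1|_\infty+|M^2|_\infty)$ and $G\le C(1+\sum_{i=0}^2|M^i|_\infty)$. So independence gives
\begin{equation}\label{Gdelta}
\E[G^k\delta^2]\le C_k\eps\qquad\text{for every }k\ge0 .
\end{equation}

Let $\Delta$ denote the difference of the two copies, and put $\mathcal E=|\Delta Z|^2+\|\Delta U\|^2_{L^2(\nu)}$. The Lipschitz bound on $V$, together with \eqref{lin} and \eqref{Xi}, gives
\[|\Delta Y|\le CG^r\delta,\qquad|\Delta F|\le CG^r\delta+CG\sqrt{\mathcal E}.\]
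The integrals with respect to $W^0$ and $\tilde\nN^0$ contribute $(1-\eps)\mathcal E\,ds$ to the predictable bracket of $\Delta Y$. So It\^o's formula, Young's inequality and \eqref{Gdelta} yield
\[\frac12\E\int_0^T\mathcal E\,ds\le\E|\Delta Y_T|^2+2\E\int_0^T|\Delta Y||\Delta F|ds\le C\eps+\frac14\E\int_0^T\mathcal E\,ds .\]
Thus $\sup_t\E|\Delta Y_t|^2+\E\int_0^T\mathcal E\,ds\le C\eps$. By \eqref{criterion} and monotone convergence, $Y$, $Z$ and $U$ belong to the stated spaces, and $Y_t\in\DD$ for every $t$.

By \cite[Lemma 3.3]{DI}, stochastic integrals over $]u,T]$ of such integrands belong to $\DD$ and commute with $D_{t,x}$ for $t\le u$. By \eqref{bsde} the time integral then belongs to $\DD$ too, and \eqref{Deq} follows. Finally, by the Mecke formula the inequalities \eqref{bounds} persist when an atom at $(s,x)$ is added to $\nN$, for almost every $(s,x)$. Adding it changes $X$ by at most $e^{L_bT}\kappa_*$. This proves \eqref{Dbounds}. \qed

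\subsection{Proof of Theorem \ref{sharp}}

Take $c=1$ and $\beta=L_b=L_y=0$. In (a) take $K_\sigma=1$. In (b) take $K_\sigma=0$, $\kappa_\rho=1$, $(\gamma_1,m_1)=(\gamma,\ell)$ and $\gamma_2=m_2=0$. In both cases $\Theta(p)=1+\gamma p^\ell$, so $\Gamma_T=T\gamma\alpha^\ell$.

Suppose a solution exists. We use the dual lower bound for convex generators, as in \cite[Section 2]{DHB}. For $p>0$ and $w\in\R$,
\[\frac\gamma{\ell+1}w_+^{\ell+1}\ge\gamma p^\ell w-\frac{\ell}{\ell+1}\gamma p^{\ell+1}.\]
Let $\QQ$ correspond to $\theta=\gamma p^\ell$ in (a), and to $\psi=\gamma p^\ell$ in (b). Then $\E^\QQ X_T=T\gamma p^\ell$. Apply \eqref{rep} to $-Y$ and use the convexity of $g$:
\[Y_0\ge T\gamma p^\ell+\frac\alpha{1+r}(T\gamma p^\ell)^{1+r}-\frac\ell{\ell+1}T\gamma p^{\ell+1}.\]
If $r\ell>1$, the right-hand side tends to infinity with $p$. If $r\ell=1$, it equals $T\gamma p^\ell+\frac\ell{\ell+1}T\gamma(\Gamma_T^{1/\ell}-1)p^{\ell+1}$, which tends to infinity when $\Gamma_T\ge1$. This contradicts $Y_0<\infty$. \qed

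\section{Multiplicative noise}\label{sec:mult}

\subsection{A travelling wave estimate}

In this subsection and the next there are no jumps, and $v$ denotes a speed. The following lemma carries a lower bound backwards in time, although the bound is known only on an event of small probability.

\begin{lem}\label{wave}
Let $\hat\sigma(\vartheta)\in[\frac12,\frac32]$ and $\hat f(\vartheta,z)$ be continuous and $1$-periodic in $\vartheta$, with $\hat f$ uniformly Lipschitz in $z$. Let $\tau,\delta,v,\lambda>0$, and put
\[\bar f(p)=\int_0^1\hat f(\vartheta,\hat\sigma(\vartheta)p)d\vartheta,\qquad w(p)=\bar f(p)-vp+\lambda,\qquad I=\int_0^{1/\delta}\frac{2p}{w(p)}dp .\]
Assume that $w>0$ on $[0,1/\delta]$. Then the following holds for all large integers $j$. On an interval $[t_0,t_0+\tau]$ let
\[\vartheta_t=j(t-t_0)/\tau,\qquad\xi_t=\int_{t_0}^t\hat\sigma(\vartheta_s)dW_s-v(t-t_0).\]
Let $0\le Y\le1$ and $dY=-\hat f(\vartheta_t,Z)dt+Z\,dW$ with $Z\in L^2(W)$. Let $\Omega_0\in\fF_{t_0}$ and $y_0\le1$. If $Y_{t_0+\tau}\ge y_0$ on $\Omega_0\cap\{\min\xi>-\delta\}$, then
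\[Y_{t_0}\ge y_0-I-2\lambda\tau\quad\text{on }\Omega_0.\]
\end{lem}

\begin{proof}
Let $p(y)=1/\delta$ for $y\le0$. For $y>0$ let $p'=-w(p)/2$ until $p$ reaches $0$, and $p=0$ afterwards. Put $\varphi(y)=y_0-\int_y^\infty p$. Then
\[\varphi\le y_0,\qquad\varphi(0)=y_0-I,\qquad\varphi(-\delta)\le0 .\]
The derivative $\varphi'=p$ is Lipschitz, and $\frac12\hat\sigma^2\varphi''\ge2\varphi''\ge-w(\varphi')$ except at two points. Write
\[\hat f(\vartheta_t,Z)-\hat f(\vartheta_t,\hat\sigma\varphi'(\xi))=\theta\,(Z-\hat\sigma\varphi'(\xi)),\]
where $\theta$ is bounded independently of $j$, and let $\QQ$ be the associated measure. By It\^o's formula, the $\QQ$-drift of $Y-\varphi(\xi)$ is
\[-\hat f(\vartheta_t,\hat\sigma\varphi')-\tfrac12\hat\sigma^2\varphi''+v\varphi'\le\lambda-\chi(\vartheta_t,\xi_t),\]
where $\chi(\vartheta,y)=\hat f(\vartheta,\hat\sigma(\vartheta)p(y))-\bar f(p(y))$. Let $\varsigma$ be the first time $\xi$ hits $-\delta$, or $t_0+\tau$ if there is none. On $\Omega_0$ we have $Y_\varsigma\ge\varphi(\xi_\varsigma)$, and so
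\[Y_{t_0}\ge y_0-I-\lambda\tau+\E^\QQ_{t_0}\int_{t_0}^\varsigma\chi(\vartheta_t,\xi_t)dt .\]
The function $\chi$ is bounded, Lipschitz in $y$, and has mean zero in $\vartheta$. If we freeze $\xi$ at the start of each period of length $\tau/j$, every complete period contributes $0$ and the incomplete one $O(1/j)$. Freezing costs $O(j^{-1/2})$ in conditional expectation, since $\xi$ has bounded coefficients under $\QQ$. For large $j$ the total error is at most $\lambda\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{negative}}

By Brownian scaling it suffices to construct each counterexample for one value of $T$. Both use a summable sequence $(\tau_n)$, a large even integer $n_0$, and for $n\ge n_0$
\[\delta_n=2^{-n},\qquad t_n=\sum_{i\ge n}\tau_i,\qquad\lambda_n=\frac1{n^2\tau_n},\qquad e_n=3\sum_{n_0\le i<n}i^{-2}\le\frac14 .\]
We take $T=t_{n_0}$ and call $]t_{n+1},t_n]$ \emph{stage $n$}. On it we put $a_n(t)=\sin(2\pi j_n(t-t_{n+1})/\tau_n)$, where $j_n$ is large enough for the applications of Lemma \ref{wave} below. We also put $\sigma(0,\cdot)=1$ and $f(0,\cdot)=0$.

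In both examples $f$ is globally Lipschitz on each interval $[t_n,T]$. Suppose that a solution exists. As $f(t,0)=0$, the process $Y$ is a martingale on $[t_n,T]$ under an equivalent measure. In particular $0\le Y\le1$. We will contradict the convergence $Y_{t_n}\to Y_0$.

\medskip
\emph{A path dependent counterexample for $\ell>1$.} Fix $k$ with $(k-2)\frac{\ell-1}{\ell+1}\ge3$. Put
\begin{gather*}
\tau_n=n^{-k},\qquad K_n=2^nn^{-2},\qquad v_n=\frac1{K_n\tau_n},\qquad G_n(z)=\min\big(z_+^{\ell+1},K_n^\ell|z-K_n|\big),\\
S_n(\bx)=\delta_n\wedge\Big(2\delta_n+\inf_{t_{n+1}\le t\le t_n}\big(\bx_t-\bx_{t_{n+1}}-v_n(t-t_{n+1})\big)\Big)_+ .
\end{gather*}
Let $g=S_{n_0}/\delta_{n_0}$, and in stage $n$ let
\[\sigma(t,\bx)=1+a_n(t)\big(\delta_{n+1}-S_{n+1}(\bx)\big),\qquad f(t,z)=\begin{cases}G_n(z),&n\text{ even},\\-G_n(-z),&n\text{ odd}.\end{cases}\]
Each $S_n$ is measurable and $2$-Lipschitz. Each $G_n$ is globally Lipschitz, vanishes at $0$ and at $K_n$, and equals $z_+^{\ell+1}$ for $z\le K_n/2$. Hence $|G_n'(z)|\le2^\ell|z|^\ell$, and the data are elementary of order $\ell$.

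We first estimate $I$ in Lemma \ref{wave} for $\hat f=G_n$, $\hat\sigma=1+\delta_{n+1}\sin2\pi\vartheta$ and $(\tau,\delta,v,\lambda)=(\tau_n,\delta_n,v_n,\lambda_n)$. Let $n$ be large. For $p\le K_n/4$, Jensen's inequality gives $\bar f(p)\ge p^{\ell+1}$. As $v_np\le p\le\frac12p^{\ell+1}+2$, we get $w(p)\ge\frac12(p^{\ell+1}+\lambda_n)$.

For $z\ge K_n/8$ we have $G_n(z)\ge8^{-\ell-1}K_n^\ell|z-K_n|$. By the symmetry of the sine this gives, for $p\ge K_n/4$,
\[\bar f(p)\ge\tfrac12\,8^{-\ell-1}K_n^\ell\max(|p-K_n|,\delta_{n+1}p).\]
Since $v_n/(K_n^\ell\delta_{n+1})\to0$, we have $w\ge\bar f/2$ in this range. Altogether,
\begin{align*}
I&\le\int_0^\infty\frac{4p\,dp}{p^{\ell+1}+\lambda_n}+\frac{C2^n}{K_n^\ell}\int_0^{2^n}\frac{dp}{\max(|p-K_n|,n^{-2}/8)}\\
&\le Cn^{-3}+Cn^{2\ell+1}2^{-n(\ell-1)}\le n^{-2}.
\end{align*}
This is where $\ell>1$ is used. The loss $I+2\lambda_n\tau_n$ in the lemma is thus at most $3n^{-2}$.

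Let $Y^{[n]}=Y$ for even $n$ and $Y^{[n]}=1-Y$ for odd $n$. In stage $n$ the process $Y^{[n]}$ has generator $G_n$. Write $S_n$ for $S_n(X)$. We claim that
\begin{equation}\label{claim}
Y^{[n]}_{t_n}\le e_n\ \text{ on }\{S_n=0\},\qquad Y^{[n]}_{t_n}\ge1-e_n\ \text{ on }\{S_n=\delta_n\}.
\end{equation}
For $n=n_0$ this follows from the definition of $g$. Assume it for $n$.

On $\{S_{n+1}=0\}$ the volatility in stage $n$ is $1+\delta_{n+1}a_n$, and $\min\xi>-\delta_n$ implies $S_n=\delta_n$. Lemma \ref{wave} gives $Y^{[n]}_{t_{n+1}}\ge1-e_{n+1}$ on this event.

On $\{S_{n+1}=\delta_{n+1}\}$ the volatility in stage $n$ is $1$. Put $L_t=W_t-W_{t_{n+1}}+2\delta_n$. Let $\varsigma$ be the first time in the stage with $L_t=v_n(t-t_{n+1})$, or $t_n$ if there is none. In the first case it is known at time $\varsigma$ that $S_n=0$. So \eqref{claim} and the martingale property give $Y^{[n]}_\varsigma\le e_n$, while $L_\varsigma\ge0$. In the second case $K_nL_\varsigma\ge K_nv_n\tau_n=1$. In both cases
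\[Y^{[n]}_\varsigma-K_nL_\varsigma\le e_n.\]
Since $G_n(K_n)=0$, linearization at $z=K_n$ shows that $Y^{[n]}-K_nL$ is a martingale under an equivalent measure. Hence $Y^{[n]}_{t_{n+1}}\le e_n+2K_n\delta_n\le e_{n+1}$ on this event. As $Y^{[n+1]}=1-Y^{[n]}$, we have proved \eqref{claim} for $n+1$.

Given $\fF_{t_{n+1}}$, the increment $X_{t_n}-X_{t_{n+1}}$ is a centred Gaussian variable. If it is negative, then $S_n=0$, because $v_n\tau_n\ge2\delta_n$. So $\PP(S_n=S_{n+1}=0)\ge1/4$. By \eqref{claim}, $|Y_{t_n}-Y_{t_{n+1}}|\ge1/2$ on this event. This contradicts $Y_{t_n}\to Y_0$.

\medskip
\emph{A Markovian counterexample for $\ell>2$.} Fix $\mu$ with $\frac2{\ell-1}<\mu<2$, and put $\tau_n=\delta_n^\mu$ and $v_n=\delta_n/\tau_n$. Let $G_n(z)=z_+^{\ell+1}/n$ for $z\le8/\delta_n$, continued by its tangent line. Put $g(x)=\frac12+\frac12\pi_1(x/\delta_{n_0})$, and in stage $n$
\[\sigma(t,x)=1+a_n(t)\,\pi_{\delta_n/4}(x),\qquad f(t,z)=a_n(t)G_n(z).\]
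These data are Markovian and elementary of order $\ell$. Both $\sigma$ and $f$ are continuous on $[0,T]\times\R$.

We use Lemma \ref{wave} with $\hat f=G_n\sin2\pi\vartheta$, $\hat\sigma=1+\frac{\delta_n}4\sin2\pi\vartheta$ and $(\tau,\delta,v,\lambda)=(\tau_n,\delta_n/4,v_n,\lambda_n)$. Since $\hat\sigma^{\ell+1}\sin2\pi\vartheta\ge\hat\sigma\sin2\pi\vartheta$, we have $\bar f(p)\ge\eta p^{\ell+1}$ on $[0,4/\delta_n]$, with $\eta=\delta_n/(8n)$. For large $n$,
\[v_np-\tfrac\eta2p^{\ell+1}\le v_n(2v_n/\eta)^{1/\ell}=(16n)^{1/\ell}\delta_n^{1-\mu/\ell}/\tau_n\le\lambda_n/2 .\]
So $w(p)\ge\frac12(\eta p^{\ell+1}+\lambda_n)$, and
\[I\le C\big(\eta^{-2}\lambda_n^{1-\ell}\big)^{1/(\ell+1)}\le C\big(n^{2\ell}\delta_n^{\mu(\ell-1)-2}\big)^{1/(\ell+1)}\le n^{-2}.\]

We claim that $Y_{t_n}\ge1-e_n$ on $\{X_{t_n}\ge\delta_n\}$. This is clear for $n=n_0$. On $\Omega_0=\{X_{t_{n+1}}\ge\delta_n/2\}$ we have
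\[X_t=X_{t_{n+1}}+\xi_t+v_n(t-t_{n+1})\]
in stage $n$, until $X$ reaches $\delta_n/4$. If $\min\xi>-\delta_n/4$, this level is never reached and $X_{t_n}\ge\delta_n$. Lemma \ref{wave} thus gives the induction step.

The processes $(-W,-X,1-Y,Z)$ solve the same system with $-a_n$ in place of $a_n$. This leaves $\bar f$ unchanged, so we also have $Y_{t_n}\le e_n$ on $\{X_{t_n}\le-\delta_n\}$.

Finally, $\E|X_{t_n}-W_{t_n}|^2\le\delta_n^2t_n$, and $\delta_n/\sqrt{t_n}\to0$ because $\mu<2$. So both events $\{\pm X_{t_n}\ge\delta_n\}$ have probability tending to $1/2$. Hence $Y_{t_n}$ cannot converge to the constant $Y_0$.

\medskip
\emph{Existence below the thresholds.} If $\ell\le1$, then $|f|\le C(1+z^2)$ and $g$ is bounded, so a solution exists by \cite[Theorem 2.3]{Kob}.

For Markovian data with $\ell\le2$ we use a probabilistic form of the classical method of Ishii and Lions \cite{IL}. Truncate only in $z$. The value functions $V_n(t,x)$ of the resulting Lipschitz equations are continuous and $[0,1]$-valued. There is a $C_0$, independent of $n$, such that
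\[|f_n(t,\sigma(t,x)p)-f_n(t,\sigma(t,x')p)|\le\tfrac14C_0^2|x-x'|p^3\qquad\text{for }p\ge1 .\]
The function $\varphi(d)=C_0^{-1}\operatorname{arsinh}(d/\eta)$ satisfies $\varphi''=-C_0^2\,d\,\varphi'^3$. Choose first $d_0$ and then $\eta\le d_0$ so small that $\varphi'\ge1\vee\Lip g$ on $[0,d_0]$ and $\varphi(d_0)\ge1$.

Start two systems at time $t$ from $x$ and $x'$, with $0<x-x'<d_0$, driven by independent Brownian motions $W$ and $W'$. Stop when $X-X'$ leaves $]0,d_0[$, or at $T$. At that time $D=Y-Y'-\varphi(X-X')$ is non-positive. The martingale part of $D$ is $(Z-\sigma\varphi')dW-(Z'-\sigma'\varphi')dW'$, where $\sigma'=\sigma(s,X'_s)$. Since $\frac12(\sigma^2+\sigma'^2)\ge\frac14$, the drift of $D$ is at least
\[-\big(f_n(s,Z)-f_n(s,\sigma\varphi')\big)+\big(f_n(s,Z')-f_n(s,\sigma'\varphi')\big).\]
A bounded change of drift for $(W,W')$ removes these two terms and makes $D$ a submartingale. So $V_n(t,x)-V_n(t,x')\le\varphi(x-x')$. The same argument applies to $1-Y$. Thus $\Lip V_n(t,\cdot)\le\varphi'(0)$, and by Lemma \ref{ZU} the truncation is inactive for $n\ge\varphi'(0)$. \qed

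\subsection{Convex generators: proof of Theorem \ref{convex}}

With multiplicative noise, a change of measure can drive two forward paths apart. The next lemma measures this effect.

\begin{lem}\label{spread}
There is a $C_1\ge1$, depending only on $T$ and Assumption \ref{AX}, with the following property. For $X=X^{t,\bx}$, $X'=X^{t,\bx'}$, $t'\in[t,T]$ and admissible $(\theta,\psi)$,
\[\E^\QQ|(X-X')^{t'}|_\infty\le C_1|\bx-\bx'|_\infty\Big(\E^\QQ\exp\Big(C_1\int_t^{t'}\Xi_sds\Big)\Big)^{1/2}.\]
\end{lem}

\begin{proof}
Put $S_s=|(X-X')^s|_\infty$ and $A_s=\int_t^s(1+\Xi_u)du$. Under $\QQ$ the drift of $X-X'$ is bounded by $CS\,dA$, and its predictable bracket by $CS^2dA$. Let $\varsigma_j$ be the minimum of $t'$ and the time at which $A$ reaches $j\eta$. By Doob's inequality, with norms in $L^2(\QQ)$,
\[\|S_{\varsigma_{j+1}}\|\le\|S_{\varsigma_j}\|+C(\eta+\sqrt\eta)\|S_{\varsigma_{j+1}}\|.\]
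For a small fixed $\eta$ we get $\|S_{\varsigma_j}\|\le2^jS_t$. By the Cauchy--Schwarz and Markov inequalities,
\[\E^\QQ S_{t'}\le\sum_{j\ge0}\E^\QQ\big[S_{\varsigma_{j+1}}\one_{A_{t'}\ge j\eta}\big]\le S_t\sum_{j\ge0}2^{j+1}4^{-j}\big(\E^\QQ16^{A_{t'}/\eta}\big)^{1/2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Changing the sign of $(Y,Z,U)$ reduces the concave case to the convex one. We truncate only in $(z,\bu)$, and put $L_n(t)=\Lip V_n(t,\cdot)$.

\emph{Step 1: short intervals.} Linearize the difference of two solutions on $[t,t']$, so that $\Xi\le\Theta(n)$. By \eqref{rep}, \eqref{flow} and Lemma \ref{spread}, there are $\eps_n>0$ and a constant $C_2\ge1$ independent of $n$ such that
\begin{equation}\label{short}
L_n(t)\le C_2(1+L_n(t'))\qquad\text{for }0\le t'-t\le\eps_n .
\end{equation}

\emph{Step 2: an a priori bound.} We show that there is a $C_3\ge\Lip g$, independent of $n$ and $t$, such that
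\begin{equation}\label{apriori}
L_n\le n\ \text{ on }[t,T]\qquad\Longrightarrow\qquad L_n(t)\le C_3 .
\end{equation}
Assume the left-hand side, and let $(Y,Z,U)$ be the solution along $X=X^{t,\bx}$. By Lemma \ref{ZU}, $(Z,U)\in\kK_n$, so the untruncated equation holds. Following \cite{BR}, we compare it with the solution $(Y^0,Z^0,U^0)$ for the terminal value $g(X)$ and the generator $F(s,X,y,0,0)$. By Lemma \ref{ZU}, $(Z^0,U^0)\in\kK_{p_0}$ for a constant $p_0$. Thus
\[|F(s,X,Y^0,Z^0,U^0)-F(s,X,Y^0,0,0)|\le p_0\Theta(p_0),\]
and \eqref{rep} gives $|Y-Y^0|\le C_4$, with $C_4$ independent of $n,t,\bx$.

Now let $\theta=\partial_zf$ and $\psi(v)=\partial_uf\,\partial_uh(s,U_s(v))\kappa(v)$, evaluated along $(X,Y,Z,U)$. This pair is admissible. By convexity, for all $(z,\bu)\in\R\times\mathcal U$,
\begin{equation}\label{subgrad}
F(s,X,Y,z,\bu)\ge F(s,X,Y,Z,U)+\theta(z-Z)+\int\psi(\bu-U)d\nu .
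\end{equation}
For $p>0$ take $z=Z^0+pK_\sigma\operatorname{sgn}\theta$ and $\bu=U^0+p\kappa_\rho\operatorname{sgn}\psi$. Then the $\QQ$-drift of $Y-Y^0$ is at least
\[p\,\Xi-\big(F(s,X,Y,z,\bu)-F(s,X,Y^0,0,0)\big)\ge p\,\Xi-C(p),\]
where $C(p)=L_yC_4+(p_0+p)\Theta(p_0+p)$. Consequently
\[\E^\QQ_s\int_s^{s'}\Xi_udu\le\frac{2C_4+C(p)(s'-s)}p .\]
Choose first $p$ and then $\eps>0$ so that this is at most $1/(2C_1)$ whenever $s'-s\le\eps$. Expanding the exponential into iterated integrals (Khas'minskii's lemma) gives $\E_s^\QQ\exp(C_1\int_s^{s'}\Xi)\le2$ on such intervals. Hence
\[\E^\QQ\exp\Big(C_1\int_t^T\Xi_sds\Big)\le2^{1+T/\eps}.\]

Let $(Y',Z',U')$ be the solution along $X'=X^{t,\bx'}$. Take $(z,\bu)=(Z',U')$ in \eqref{subgrad}. It shows that \eqref{rep} applies to $Y-Y'$, with the same $\QQ$ and with $|\zeta|\le C|X-X'|_\infty$. By Lemma \ref{spread},
\[V_n(t,\bx)-V_n(t,\bx')\le C\,\E^\QQ|X-X'|_\infty\le C_3|\bx-\bx'|_\infty .\]
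Exchanging $\bx$ and $\bx'$ proves \eqref{apriori}.

\emph{Step 3: conclusion.} Fix $n\ge C_2(1+C_3)$. Suppose that $L_n\le C_3$ on $[t',T]$, which is true for $t'=T$. Then \eqref{short} gives $L_n\le n$ on $[(t'-\eps_n)_+,T]$, and \eqref{apriori} improves this to $L_n\le C_3$. After finitely many steps, $L_n\le C_3$ on $[0,T]$. By Lemma \ref{ZU} the truncation is inactive. So we have a solution of \eqref{bsde} which satisfies \eqref{bounds} with $r=0$. Proposition \ref{unique} gives uniqueness.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AF} S.~Angenent and M.~Fila. Interior gradient blow-up in a semilinear parabolic equation. \emph{Differential Integral Equations} 9 (1996).
\bibitem{BBP} G.~Barles, R.~Buckdahn and E.~Pardoux. Backward stochastic differential equations and integral-partial differential equations. \emph{Stochastics Stochastics Rep.} 60 (1997).
\bibitem{BH} P.~Briand and Y.~Hu. BSDE with quadratic growth and unbounded terminal value. \emph{Probab. Theory Related Fields} 136 (2006).
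\bibitem{BR} P.~Briand and A.~Richou. On the uniqueness of solutions to quadratic BSDEs with non-convex generators. arXiv:1801.00157.
\bibitem{CN} P.~Cheridito and K.~Nam. BSDEs with terminal conditions that have bounded Malliavin derivative. \emph{J. Funct. Anal.} 266 (2014).
\bibitem{DL} F.~Da Lio and O.~Ley. Uniqueness results for convex Hamilton--Jacobi equations under $p>1$ growth conditions on data. arXiv:0810.1435.
\bibitem{DHB} F.~Delbaen, Y.~Hu and X.~Bao. Backward SDEs with superquadratic growth. \emph{Probab. Theory Related Fields} 150 (2011).
\bibitem{DI} \L.~Delong and P.~Imkeller. On Malliavin's differentiability of BSDEs with time delayed generators driven by Brownian motions and Poisson random measures. \emph{Stochastic Process. Appl.} 120 (2010).
\bibitem{FT} M.~Fujii and A.~Takahashi. Quadratic-exponential growth BSDEs with jumps and their Malliavin's differentiability. \emph{Stochastic Process. Appl.} 128 (2018).
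\bibitem{GS} C.~Geiss and A.~Steinicke. Existence, uniqueness and Malliavin differentiability of L\'evy-driven BSDEs with locally Lipschitz driver. \emph{Stochastics} 92 (2020).
\bibitem{GLRS} H.~Geiss, C.~Labart, A.~Richou and A.~Steinicke. Locally Lipschitz path dependent FBSDEs with unbounded terminal conditions in Brownian and L\'evy settings. arXiv:2509.26423.
\bibitem{GY} S.~Geiss and J.~Ylinen. Decoupling on the Wiener space, related Besov spaces, and applications to BSDEs. \emph{Mem. Amer. Math. Soc.} 272 (2021).
\bibitem{IL} H.~Ishii and P.-L.~Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83 (1990).
\bibitem{Ito} K.~It\^o. Spectral type of the shift transformation of differential processes with stationary increments. \emph{Trans. Amer. Math. Soc.} 81 (1956).
\bibitem{Kob} M.~Kobylanski. Backward stochastic differential equations and partial differential equations with quadratic growth. \emph{Ann. Probab.} 28 (2000).
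\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{MR} F.~Masiero and A.~Richou. A note on the existence of solutions to Markovian superquadratic BSDEs with an unbounded terminal condition. \emph{Electron. J. Probab.} 18 (2013).
\bibitem{PP} E.~Pardoux and S.~Peng. Adapted solution of a backward stochastic differential equation. \emph{Systems Control Lett.} 14 (1990).
\bibitem{QS} M.-C.~Quenez and A.~Sulem. BSDEs with jumps, optimization and applications to dynamic risk measures. \emph{Stochastic Process. Appl.} 123 (2013).
\bibitem{Ri} A.~Richou. Markovian quadratic and superquadratic BSDEs with an unbounded terminal condition. \emph{Stochastic Process. Appl.} 122 (2012).
\bibitem{SY} C.~Stricker and M.~Yor. Calcul stochastique d\'ependant d'un param\`etre. \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978).
\bibitem{Zh} J.~Zhou. Viscosity solutions to second order path-dependent Hamilton--Jacobi--Bellman equations and applications. \emph{Ann. Appl. Probab.} 33 (2023).
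\end{thebibliography}

\end{document}
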